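# Gridded permutations as plane forests: a short proof of the coil theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan, Brignall and Ruškuc proved that a subclass of a pseudoforest grid class is labelled well quasi-ordered if and only if its coils have bounded length. We give a short proof. A gridded permutation can be read directly as a plane forest whose branches are coils, apart from boundedly many points. Plane forests of bounded height are well quasi-ordered by Higman's lemma, and this is the only outside result we use. We also give short proofs of their other three theorems, including that unicyclic grid classes are finitely based.

## 1. Introduction

### Definitions

Let $M$ be a matrix with entries in $\{0,\pm1\}$. A *gridding* of a permutation cuts its plot into columns and rows matching those of $M$. The points in each rectangle must be increasing, decreasing or absent, according as its entry is $1$, $-1$ or $0$. The class $\operatorname{Grid}(M)$ consists of the permutations that have a gridding.

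We call the rows and columns *strips*, and the rectangles with nonzero entries *cells*. The *row-column graph* $G$ has the strips as vertices and the cells as edges. The matrix $M$ is a *pseudoforest* if each component of $G$ has at most one cycle, *unicyclic* if $G$ has exactly one cycle, and *cyclic* if $G$ is a cycle.

We say that $M$ is a *partial multiplication matrix* if the strips can be given signs so that each nonzero entry is the product of the signs of its two strips. Fix such signs. Order the points of a positive column from left to right and those of a positive row from bottom to top, and reverse these orders for negative strips. Two points in the same cell are then ordered alike by both of its strips. Write $x\to y$ if $x$ precedes $y$ on a common strip.

A *gridded coil* consists of points $x_1,\dots,x_n$ on a cycle of $G$ of length $\ell<n$, with cells numbered $1,\dots,\ell$ around the cycle, such that $x_i$ lies in cell $i \pmod \ell$ and
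$$x_i\to x_{i+1},\qquad x_{i+\ell+1}\to x_i,\qquad x_{\ell+1}\to x_1$$
whenever these points exist. Its underlying permutation is a *coil*. An *end-inflated coil* is obtained by replacing each of $x_1$ and $x_n$ by *twins*: two points of the same cell that are consecutive on both of its strips.

A class is *labelled well quasi-ordered* (lwqo) if, for every well quasi-order (wqo) $L$, its members with points labelled from $L$ are wqo under embeddings that weakly increase labels.

### Known results

The central theorem of Bevan, Brignall and Ruškuc [3] is the following.

**Theorem 1** ([3, Theorem 4.1]). *Let $M$ be a pseudoforest partial multiplication matrix. A class $\mathcal C\subseteq\operatorname{Grid}(M)$ is lwqo if and only if the coils in $\mathcal C$ have bounded length.*

They prove three further theorems.

**Theorem 2** ([3, Theorem 5.1]). *If $M$ is unicyclic, then $\operatorname{Grid}(M)$ is finitely based.*

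**Theorem 3** ([3, Theorem 4.13]). *Given a pseudoforest matrix $M$ and permutations $\pi_1,\dots,\pi_k$, it is decidable whether $\operatorname{Av}(\pi_1,\dots,\pi_k)\cap\operatorname{Grid}(M)$ is lwqo.*

**Theorem 4** ([3, Theorem 6.5]). *Let $M$ be a cyclic partial multiplication matrix. A class $\mathcal C\subseteq\operatorname{Grid}(M)$ is wqo if and only if it contains only finitely many end-inflated coils.*

Earlier, Murphy and Vatter [6] showed that $\operatorname{Grid}(M)$ is wqo exactly when $G$ is a forest. Vatter and Waton [7] simplified the forest case using the strip orders above. Forest classes are finitely based [1] and lwqo [4], and all $2\times2$ grid classes are finitely based [2].

We know of no proofs of Theorems 1–4 other than those in [3]. There, Theorem 1 is proved by splitting the digraph $\to$ into strong components, finding a cycle of last points in each, and forming breadth-first layers. The layers define a finer, acyclic gridding, which is extended to the cells off the cycle by induction. Finally, lwqo is transferred back from the resulting forest classes.

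### What is new

Our main contribution is an encoding of gridded permutations as plane forests. It replaces the steps just described by one elementary lemma (Lemma 5). It needs no strong components and no regridding, and it treats forests, cycles and cells off a cycle in the same way. **Sections 2 and 3 are the complete proof of Theorem 1.** The ideas of starting from a last point and of splitting off summands come from [3].

Sections 4–6 prove Theorems 2–4. For Theorem 2, one pigeonhole argument (Lemma 8) replaces both the unique gridding lemma [6, Lemma 4.2] and the analysis of misplaced points in [3]. It also gives a new case of the finite basis theorem, with several cycles (Proposition 9).

We use *Higman's lemma* [5]: if $Q$ is wqo, then so is the set $Q^*$ of finite sequences over $Q$, where $u\le w$ if $u$ is termwise at most some subsequence of $w$. In particular, a product of two wqos is wqo.

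## 2. The tree lemma

In Sections 2 and 3, $M$ is a pseudoforest partial multiplication matrix with $t$ cells.

We begin with two remarks. First, a gridded permutation amounts to a set of points assigned to cells, with linear orders on the strips that agree on each cell. In particular, an injection that preserves cells and the relation $\to$ is an embedding of permutations.

Second, let $S_i$ be the strip shared by cells $i$ and $i+1$ of a gridded coil. The defining relations are equivalent to saying that every $S_i$ reads
$$\dots,\ x_{i+\ell},\ x_{i+\ell+1},\ x_i,\ x_{i+1},\ x_{i-\ell},\ x_{i-\ell+1},\ \dots \tag{$*$}$$
with nonexistent points omitted. Indeed, they give all the consecutive relations in these lists except $x_n\to x_{n-\ell}$ on $S_n$, and that one follows from the list for $S_{n-1}$. Hence any run of more than $\ell$ consecutive points of a coil is a coil, and
$$x_i\to x_j\quad\text{implies}\quad j\le i+1. \tag{$**$}$$

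### The construction

Let $P$ be a nonempty gridded permutation. Direct the edges of $G$ so that **each strip is the head of at most one cell**. To do so, direct each cycle cyclically, choose a base vertex in each tree component, and direct all other edges away from the cycle or base vertex. Each point now has a *tail* strip and a *head* strip, those of its cell.

We can arrange that **some point $z$ is last on its tail**. Take a nonempty strip $v$ as close as possible to the cycle or base vertex of its component, and let $z$ be its last point. If $v$ is the head of $z$, then the cell of $z$ lies on a cycle, since otherwise its tail would be closer. In that case reverse the cycle.

Call the points with head $v$ the *leaders* of $v$. They all lie in one cell.

> The *parent* of a point $x\ne z$ is the last leader before $x$ on the tail of $x$, if there is one. The point $z$ has no parent.

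A *family* is a leader followed by its children, in strip order. Thus every strip consists of some parentless non-leaders, then a succession of families, and finally $z$ if the strip is the tail of $z$.

Let $T$ consist of $z$ and its descendants. It is a *plane tree*: a rooted tree in which the children of each vertex are linearly ordered.

*Example.* Grid $415362$ by $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, cutting after position 2 and above value 3, and order all strips towards the centre. Direct the cycle as left, bottom, right, top, and take $z=1$. With families in brackets, the strips read

- bottom: $[1,2,3]$;
- right: $[2,6]\,[3,5]$;
- top: $[6]\,[5,4]$;
- left: $[4],\ 1$.

So $T$ has the two branches $1,2,6$ and $1,3,5,4$.

**Lemma 5.**

*(a) The points of $T$ form a final segment of every strip.*

*(b) Let $T'$ be another tree obtained in this way, from any gridded permutation. Let $\varphi:T\to T'$ be an injection preserving the root, parents, the order of siblings, and the tail and head of each point. Then $x\to y$ implies $\varphi(x)\to\varphi(y)$.*

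*(c) A branch of $T$ with $n>t$ points contains a gridded coil with more than $n-t$ points.*

*Proof.* (a) We first show that $T$ is a final segment of every cell. Otherwise choose $x\to y$ in one cell with $x\in T$, $y\notin T$, and $x$ of least depth. Since $z$ is last in its cell, $x\neq z$. So $x$ has a parent $x'\in T$, and $y$ has a parent $y'$ equal to or after $x'$ in the same cell. As $y'\notin T$, the pair $x',y'$ contradicts the choice of $x$.

Thus, on each strip, the leaders in $T$ come after the other leaders. Every family lies wholly inside or wholly outside $T$, and the only parentless point of $T$ is $z$. This proves (a).

(b) We use induction on the sum of the depths of $x$ and $y$. Choose a common strip $v$ that is the tail of at least one of them. This is possible because two points with the same head also have the same tail.

If one of the points is $z$ and its tail is $v$, then that point is $y$. Its image is the root of $T'$, which is last on $v$, and we are done.

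Otherwise $x$ and $y$ lie in families on $v$, with leaders $x^*,y^*\in T$. Their images lie in the families of $\varphi(x^*)$ and $\varphi(y^*)$. If $x^*=y^*$, then $x$ is the parent or an earlier sibling of $y$, and $\varphi$ preserves this. If not, then $x^*\to y^*$, and this pair has a smaller sum of depths by the choice of $v$. Hence $\varphi(x^*)\to\varphi(y^*)$, and so $\varphi(x)\to\varphi(y)$.

(c) Let the branch be $z=x_1,\dots,x_n$. Among its last $t+1$ points choose $x_a,x_b$ in the same cell with $\ell=b-a>0$ least. The cells of $x_a,\dots,x_{b-1}$ form a directed cycle. The cell of a point determines the cell of its parent, so the whole of $x_1,\dots,x_b$ runs round this cycle. Also $b>\ell$ and $b>n-t$.

We have $x_{\ell+1}\to x_1$ because $z$ is last in its cell. If $x_{i+\ell}\to x_i$ and $i+\ell<b$, then the family of $x_{i+\ell}$ precedes that of $x_i$, so on their common head
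$$x_{i+\ell}\to x_{i+\ell+1}\to x_i\to x_{i+1}.$$
In particular $x_{i+\ell+1}\to x_{i+1}$. By induction, $x_1,\dots,x_b$ is a gridded coil. ∎

## 3. Proof of Theorem 1

**Proposition 6.** *For every $k$, the gridded permutations containing no gridded coil of length greater than $k$ are lwqo under cell-preserving embeddings.*

*Proof.* Let $P$ be such a gridded permutation, labelled from a wqo $L$. Remove a tree $T_1$ as in Section 2, then a tree $T_2$ from what remains, and so on, choosing the directions afresh each time. This turns $P$ into a plane forest $(T_1,T_2,\dots)$. Add to the label of each point its tail and head, compared by equality. The new labels lie in a wqo $Q$, the product of $L$ with a finite set.

The $Q$-labelled plane forests whose branches have at most $h$ points form the set $F_h$ given by
$$F_0=\{\text{empty forest}\},\qquad F_{h+1}=(Q\times F_h)^*.$$
Each $F_h$ is wqo by Higman's lemma. In this order, one forest lies below another when there is an injection that preserves roots, parents, and the order of roots and of siblings, and weakly increases labels. By Lemma 5(c), our forests all lie in $F_{k+t}$.

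Such an injection between two of our forests preserves cells. It preserves $\to$ within each tree by Lemma 5(b). It preserves $\to$ between different trees by Lemma 5(a), since on every strip the points of $T_j$ precede those of $T_i$ when $j>i$. It is therefore an embedding of labelled gridded permutations. ∎

*Proof of Theorem 1.* If the coils in $\mathcal C$ have bounded length, choose a gridding of each member of $\mathcal C$ and apply Proposition 6.

Conversely, label every point of a coil by its cell, and give its first and last points two further distinct marks. A label-preserving embedding of a coil $x_1,\dots,x_m$ in a coil $y_1,\dots,y_n$ sends $x_1\to\dots\to x_m$ to a path from $y_1$ to $y_n$. By $(**)$ we get $n\le m$, so $n=m$. Hence labelled coils of different lengths form an antichain. ∎

## 4. Finite bases

Theorems 2 and 3 do not assume a partial multiplication matrix. The following reduction is due to Waton [8, Theorem 4.5.8]; see also [3, Section 2]. We include the proof for completeness.

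**Lemma 7.** *From a pseudoforest matrix $M$ one can compute a pseudoforest partial multiplication matrix with the same grid class. It can be taken unicyclic if $M$ is.*

*Proof.* If $M$ is unicyclic and the entries on its cycle have product $1$, assign signs along a spanning forest and keep $M$.

Otherwise form $M'$ by replacing $0$ by a $2\times2$ zero block, $1$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $-1$ by $\left(\begin{smallmatrix}-1&0\\0&-1\end{smallmatrix}\right)$. Alternating signs make $M'$ a partial multiplication matrix. Its graph is a double cover of $G$, so it is a pseudoforest. The two sheets are exchanged exactly at the entries $-1$, so a cycle with product $-1$ lifts to a single cycle. Thus $M'$ is unicyclic if $M$ is. Erasing alternate grid lines shows that $\operatorname{Grid}(M')\subseteq\operatorname{Grid}(M)$.

Conversely, take an $M$-gridding. In each cell draw a strictly monotone continuous curve from corner to corner through its points. Regarding strips as closed intervals on the axes, each curve is a homeomorphism between two strips. The composite around a cycle has a fixed point, by the intermediate value theorem.

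Start from such a fixed point, or anywhere in a tree component, and propagate along the edges of $G$. This gives one cut in each strip, such that the two cuts through any cell meet on its curve. If a point of the permutation lies where they meet, slide it slightly along the curve. The cuts refine the gridding to an $M'$-gridding. ∎

The next lemma follows interleaved points round the cycle, as Murphy and Vatter do in [6]. We only ask that some short run of points keep their cells, and so we never need to analyse the cells off the cycle.

**Lemma 8.** *Let $M$ be a unicyclic partial multiplication matrix with $s$ strips, whose cycle $Z$ has length $\ell$. Put $N=s\ell(\ell+1)+\ell$. If a gridded coil of length at least $N$ is given any new gridding, then some $2\ell+1$ consecutive points keep their old cells.*

*Proof.* Let $c_i$ be the new cell of $x_i$. Each of the $\ell$ sequences $x_i,x_{i+\ell},x_{i+2\ell},\dots$ is monotone, so it crosses each new grid line at most once. Hence $c_i\ne c_{i+\ell}$ for fewer than $s\ell$ indices $i$. By the choice of $N$, there is a $j$ with $c_i=c_{i+\ell}$ for all $j\le i\le j+\ell$. Let $W=\{x_j,\dots,x_{j+2\ell}\}$.

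Let $j\le i<j+\ell$, and suppose that $S_i$ is a row. By $(*)$, the point $x_{i+\ell+1}$ lies between $x_{i+\ell}$ and $x_i$ in value. It does not lie between them in position, since it is in another old column. So its new cell $c_{i+1}$ is in the same row as $c_i$. Also $c_{i+1}\ne c_i$, because the three points are not monotone. The same holds for columns.

Let $\theta(S_i)$ be the strip shared by $c_i$ and $c_{i+1}$. Then $\theta:Z\to G$ is a graph homomorphism. It sends rows to rows, columns to columns, and the two edges at each vertex to distinct edges. Its image has minimum degree at least two, so it contains the unique cycle $Z$. Thus $\theta$ permutes the rows of $Z$ and permutes the columns of $Z$.

The points of $W$ on an old strip $v$ all lie on the new strip $\theta(v)$. Therefore $\theta$ preserves the left-to-right order of columns and the bottom-to-top order of rows, and so it is the identity. ∎

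The deletion and reinsertion below follow [3], and the final labelling step is as in [4].

*Proof of Theorem 2.* By Lemma 7 we may assume that $M$ is a partial multiplication matrix. Let $\beta$ be a basis element, that is, a minimal permutation outside $\operatorname{Grid}(M)$. Let $q$ be its rightmost point, and fix a gridding of $\beta-q$. We claim that this gridding contains no gridded coil $x_1,\dots,x_{2N+1}$.

Suppose it does. Let $p=x_{N+1}$, let $c$ be the cell of $p$, and fix a gridding of $\beta-p$. Apply Lemma 8 to the coils $x_1,\dots,x_N$ and $x_{N+2},\dots,x_{2N+1}$. This gives points $a$ and $b$, one from each, that lie in cell $c$ in both griddings. Let $R$ be the rectangle with opposite corners $a$ and $b$. It contains $p$ but not $q$, so the first gridding shows that the points of $\beta$ in $R$ are monotone.

Now put $p$ back into the second gridding. It falls in cell $c$, and it is correctly ordered with the points in $R$. The other points of $c$ lie beyond $a$ or beyond $b$ in the monotone order, so it is correctly ordered with them too. This grids $\beta$, a contradiction, and the claim follows.

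Label each point of $\beta-q$ by whether it lies above or below $q$. If there were infinitely many basis elements, Proposition 6 would give distinct ones $\beta,\beta'$ and a label-preserving embedding of $\beta-q$ in $\beta'-q'$. Sending $q$ to $q'$ extends it to an embedding of $\beta$ in $\beta'$, contradicting the minimality of $\beta'$. ∎

The same proof gives slightly more.

**Proposition 9.** *Let $M$ be a pseudoforest partial multiplication matrix in which no two cycles span equal submatrices. Then $\operatorname{Grid}(M)$ is finitely based.*

*Proof.* It suffices to prove Lemma 8 for each cycle $Z$, and to use the largest $N$ in the proof above. Construct $W$ and $\theta$ as before. The image of $\theta$ is connected with minimum degree at least two, so it is a cycle $Z'$, and $\theta:Z\to Z'$ is a covering.

The old strips over a strip $u'$ of $Z'$ are parallel and disjoint, so the order on $u'$ orders them. Consider the first point of $W$ in a new cell $u'v'$. Every old strip over $u'$ or $v'$ has points of $W$ in this cell. So the old cell of this first point joins the first strip over $u'$ to the first strip over $v'$. The first strips therefore form a cycle inside $Z$, and $\theta$ is a bijection.

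As before, $\theta$ preserves the order of rows and of columns. It preserves entries, because $W$ has two points in each cell of $Z$. Cycles in a pseudoforest have no chords, so $Z$ and $Z'$ span equal submatrices. Hence $Z=Z'$ and $\theta$ is the identity. ∎

The hypothesis cannot simply be dropped: [3, Proposition 5.11] gives an infinitely based pseudoforest class with two identical cycles.

## 5. Decidability

*Proof of Theorem 3.* By Lemma 7 we may assume that $M$ is a partial multiplication matrix. Fix a cycle and a direction around it. The lists $(*)$ define an infinite coil $x_1,x_2,\dots$, and every coil on this directed cycle is a run of consecutive points in it.

The relative position of $x_i$ and $x_j$, for $i<j$, depends only on their cells and on whether $j=i+1$. In an occurrence of a pattern we may therefore shorten by $\ell$ any gap between successive indices that exceeds $\ell+1$. We may also shift all the indices down by $\ell$, as long as they stay positive. So a pattern of length at most $r$ that occurs at all occurs among the first $r(\ell+1)$ points.

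Take $r\ge1$ to be at least the length of every $\pi_i$. By Theorem 1, the class fails to be lwqo exactly when, for one of the finitely many directed cycles, this initial coil avoids every $\pi_i$. ∎

## 6. The unlabelled theorem

We now prove Theorem 4, so $G$ is a cycle of length $\ell$. The plan of reducing to a bounded middle part between two coils is taken from [3].

### Necessity

A coil of length at least $N$ has only one gridding. Indeed, suppose that $x_i$ and $x_{i+\ell}$ keep their cell in a new gridding. Each of $x_{i-1}$ and $x_{i+\ell+1}$, if it exists, lies between them on a strip without being monotone with them. That strip has only one other cell, so these points keep their cells too. The run given by Lemma 8 therefore extends to the whole coil.

Let $\alpha,\alpha'$ be end-inflations of coils of lengths $m,n\ge N$ that run in the same direction, and suppose that $\alpha$ embeds in $\alpha'$. By uniqueness of griddings, the embedding preserves cells and $\to$.

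Choose one twin at each end of $\alpha$ to obtain a coil $x_1,\dots,x_m$. Let $j_i$ be the index of the image of $x_i$, where twins have equal indices. Then $j_i-i$ is constant modulo $\ell$. By $(*)$ in $\alpha'$, the relations $x_i\to x_{i+1}$ and $x_{i+\ell+1}\to x_i$ give
$$j_{i+1}\le j_i+1,\qquad j_{i+\ell+1}\ge j_i+\ell+1.$$
So $j_i-i=j_2-2$ for all $i$, whichever twins were chosen. Both pairs of twins therefore map to pairs of twins, which forces $m=n$. Hence any infinite set of end-inflated coils contains an infinite antichain.

### Sufficiency

Choose $K>\ell$ so that $\mathcal C$ contains no end-inflation of a coil longer than $K$. Decompose a gridding of each member of $\mathcal C$ into trees, as in Section 3. By Lemma 5(a) and Higman's lemma, it suffices to show that these trees are wqo as gridded permutations.

**Choice of roots.** If some point is last on both its strips, take it as the root, so that $T$ is a single point.

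Otherwise direct the cycle so that some point is last on its tail. This point is not last on its head, so the last point of that strip lies in the next cell and is again last on its tail. Continuing, we see that the last points $z_0,\dots,z_{\ell-1}$ of the cells are all permissible roots. Number them cyclically so that the root $z_0$ gives the tallest tree $T$.

Then $z_i$ is the parent of $z_{i+1}$ for $i<\ell-1$. If $T$ reaches depth $\ell$, then $z_{\ell-1}$ also has a child. Otherwise, choosing it as the root would move a leaf of depth $\ell-1$ to above $z_0$ and give a taller tree.

**Depths.** Within a cell, deeper points of $T$ come first. This is clear when one of the points is the root, and follows in general by passing to parents. Let $S_i$ now denote the head of the points of depth $i$, with indices modulo $\ell$. Since families are ordered as their leaders are, for every $i\ge-1$:

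> $(\dagger)$ On $S_i$, the points of depths $i+\ell$ and $i+\ell+1$ precede those of depths $i$ and $i+1$.

Let $x_i$ be the first point of depth $i$. It precedes every point of depth $i+1$, so $x_0,x_1,\dots$ satisfies $(*)$. Call a depth *wide* if it contains more than one point.

**Claim.** *Any two wide depths differ by less than $K+\ell$.*

Suppose that $i$ and $j\ge i+K+\ell$ are wide. We first find a depth $d\le i+\ell$ and a point $y\ne x_d$ of that depth such that either

- (A) $y\to x_{d+1}$, or
- (B) $x_{d+1}\to y$ and $d\ge\ell$.

If $\max(i,\ell)$ is wide, take this as $d$, with any $y\neq x_d$ of that depth. Otherwise some $d<\ell$ is wide while $d+1$ is not. Then $y=z_d$ differs from $x_d$ and has a child, which must be $x_{d+1}$, so (A) holds.

Put $c=d$ in case (A) and $c=d-\ell$ in case (B). Take $y'\neq x_j$ of depth $j$, and restrict to the points $x_c,\dots,x_j,y,y'$. By $(\dagger)$, the strips through $y$ end as follows.

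| | $S_{d-1}$ ends with | $S_d$ ends with |
|---|---|---|
| (A) | $x_d,\ y$ | $x_d,\ y,\ x_{d+1}$ |
| (B) | $x_d,\ y,\ x_{d-\ell}$ | $x_{d+1},\ y,\ x_{d-\ell},\ x_{d-\ell+1}$ |

Also $S_{j-1}$ begins with $x_{j-1},x_j,y'$, and $S_j$ begins with $x_j,y'$. So $y$ is a twin of $x_c$, and $y'$ is a twin of $x_j$. This is an end-inflation of a coil of length $j-c+1>K$, a contradiction. The claim follows.

**Conclusion.** Put $h=K+\ell+1$. Let $a$ be the greatest depth such that each of the depths $0,\dots,a$ has exactly one point. Let $B$ be the subtree formed by the depths $a,\dots,a+h$. By the claim, $T$ consists of $B$, a path of $a$ points above it, and a path of $b\ge0$ points hanging from the unique point of depth $a+h$, if that point exists.

Label that point by $b$ and the other points of $B$ by $0$, using the usual order on integers, and record all tails and heads. The trees $B$ have bounded height, so the pairs $(a,B)$ are wqo as in Proposition 6.

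Suppose that $(a,B)\le(a',B')$ for trees $T,T'$. Delete the top $a'-a$ points of $T'$. By $(\dagger)$, the new top point is last on its tail in what remains of $T'$, and the other points keep their parents. So the remainder is again a tree of the kind constructed in Section 2.

The embedding of $B$ in $B'$ extends along both paths, because on a cycle the tail and head of a point determine those of its parent and children. By Lemma 5(b), $T$ embeds in $T'$ as a gridded permutation. This proves Theorem 4. ∎
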